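\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}

\title{The Decay Rate of Swap Coboundary Expansion\\ via Induced Subcomplexes}
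\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the question of black-box reductions from coboundary expansion to swap coboundary expansion, raised by Dikstein, Oppenheim and Valentiner-Branth. Swap coboundary expansion is the coboundary expansion of the complex $F_rX$ whose vertices are the faces of size $r$ in a complex $X$. It is the topological hypothesis behind low acceptance agreement tests on high dimensional expanders. The known black-box reduction gives the bound $\exp(-O(r))$, which is too weak for the applications.

We show that this exponential loss is necessary, and we identify its source. For a sequence of local spectral expanders with dimension tending to infinity and eigenvalues tending to zero, let $\alpha^*$ be the density above which the induced subcomplexes of the links are coboundary expanders, in an additive sense. We prove that the worst swap coboundary expansion of the links is
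\[
\Theta\big((1-\alpha^*)^r\big),
\]
with implied constants depending only on $\alpha^*$. In particular, coboundary expansion of dense induced subcomplexes gives a black-box reduction with no loss in $r$, and every subexponential bound improves itself to an absolute constant. We also construct bounded-degree complexes that have no small covers and whose links are all coboundary expanders, but on which the low acceptance agreement test is not sound.
\end{abstract}

\section{Introduction}

Label the oriented edges of a simplicial complex $X$ by elements of a group. One way to make the product around every triangle trivial is to choose an element $g(v)$ for each vertex and to label the edge $uv$ by $g(u)g(v)^{-1}$. The complex is a $\beta$-\emph{coboundary expander}, written $h^1(X)\ge\beta$, if this is robustly the only way: a labeling that violates an $\eps$ fraction of the triangles is $\eps/\beta$-close to one of this form.

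Agreement testing calls for a stronger property. In an agreement test we are given a function $f_s$ on every face $s$ of size $k$, and we compare two of these functions on the intersection of their domains. The test is sound in the low acceptance regime if any noticeable success probability is explained by a global function. Dikstein and Dinur \cite{DDagr} and Bafna and Minzer \cite{BM} found that small connected covers of $X$ destroy soundness. They also proved soundness in the absence of such covers, under a hypothesis on the \emph{faces complex} $F_rX$. The vertices of $F_rX$ are the faces of $X$ of size $r$, and several of them span a face if they are disjoint and their union lies in $X$. The \emph{swap coboundary expansion} of $X$ is $h^1(F_rX)$. Both soundness theorems need expansion of this kind to decay more slowly than $e^{-cr}$, for a small constant $c$.

This is just beyond what general arguments provide. If the links of a sufficiently good local spectral expander are coboundary expanders, then a black-box reduction of Dikstein and Dinur \cite{DDswap} gives
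\begin{equation}\label{eq:known}
h^1(F_rX)\ge\exp(-O(r)).
\end{equation}
Better bounds have come from the geometry of specific complexes. The bound $\exp(-O(\sqrt r))$ is known for spherical buildings of types $A$ and $C$ \cite{DDswap,DDL}, and \cite{BLM} proved a subexponential bound of a similar kind. Recently, Dikstein, Oppenheim and Valentiner-Branth \cite{DOV} obtained an inverse polynomial bound for KMS complexes. They asked \cite[Section 1.5]{DOV} whether a black-box reduction from coboundary expansion to swap coboundary expansion can do better than \eqref{eq:known}, as all current applications would require.

\subsection{Results}

Our first theorem answers this question negatively. The answer stays negative if the reduction may use the coboundary expansion of every link, an arbitrarily large dimension, and arbitrarily good spectral expansion. Throughout, $X$ counts as the link of the empty face.

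\begin{theorem}\label{thm:loss}
Let $0<\theta\le 1/2$, $r\ge2$, $d\ge 3r$ and $\lambda>0$. There is a $d$-dimensional $\lambda$-local spectral expander $X$ such that every link of dimension at least two satisfies $h^1(X_z)\ge\theta^3/9$ over every group, while over the group $\{\pm1\}$
\[
h^1(F_rX)\le 2\cdot10^6\,\theta^r .
\]
\end{theorem}

In this example the subcomplex induced on a $1-\theta$ fraction of the vertices has a connected double cover. We show that, in general, badly expanding induced subcomplexes are the only reason for swap expansion to decay. In the next definition $uv$ is a random edge and $uvw$ is a random triangle.

\begin{definition}[Hereditary expansion]\label{def:her}
A complex $X$ is $(\alpha,\gamma)$-\emph{hereditary} if the following holds for every set $A$ of vertices of measure at least $\alpha$ and every $1$-cochain $c$. If
\[
\Pr[\,c(u,v)c(v,w)c(w,u)\neq1\mid u,v,w\in A\,]\le\gamma,
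\]
then there is a function $h$ on $A$ with
\[
\Pr[\,c(u,v)\neq h(u)h(v)^{-1}\mid u,v\in A\,]\le\tfrac1{100}.
\]
\end{definition}

This is an additive form of ordinary coboundary expansion for the subcomplex induced on $A$. It does not mention faces complexes. Nevertheless it controls them, as the following black-box reduction shows.

\begin{theorem}\label{thm:lower}
Let $\alpha\in(0,1)$, $\gamma\in(0,1]$ and $r\ge1$. Let $X$ be a $\lambda$-local spectral expander of dimension at least $4r$, where $\lambda\le10^{-4}\alpha^3\gamma/r^2$. If $X_z$ is $(\alpha,\gamma)$-hereditary for every face $z$ with $|z|<r$, then
\[
h^1(F_rX)\ge\frac{(1-\alpha)^r}{18000}.
\]
\end{theorem}

For $\alpha=1/(2r)$ the bound is at least $1/36000$. The parameter $\gamma$ appears only in the spectral requirement, which is polynomial. The theorem has a converse with the same exponential rate.

\begin{theorem}\label{thm:upper}
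Let $\alpha\in(0,1)$, $\beta\in(0,1]$ and $r\ge2$ satisfy $(1-\alpha)^r\le10^{-5}\alpha^2\beta$. Let $X$ be a $\lambda$-local spectral expander of dimension at least $3r$, where $\lambda\le10^{-5}\alpha^3\beta/r$. If $h^1(F_rX)\ge\beta$, then $X$ is $(\alpha,\,10^{-5}\alpha^2\beta/r^3)$-hereditary.
\end{theorem}

Together these determine swap expansion up to constant factors. Let $\cX=(X_i)$ be a sequence in which $X_i$ is a $\lambda_i$-local spectral expander, with $\lambda_i\to0$ and $\dim X_i\to\infty$. Put
\[
h_r(\cX)=\inf_{j\ge0}\ \liminf_{i\to\infty}\ \min_{z\in X_i,\ |z|\le j}h^1\big(F_r((X_i)_z)\big).
\]
Call $\alpha\in(0,1)$ \emph{admissible} if for every $j$ there is $\gamma>0$ such that, for all large $i$, the links of all faces of size at most $j$ in $X_i$ are $(\alpha,\gamma)$-hereditary. The \emph{critical density} $\alpha^*$ is the infimum of the admissible numbers, or $1$ if there are none.

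\begin{theorem}[Main]\label{thm:main}
For every $r\ge2$ we have $h_r(\cX)\ge(1-\alpha^*)^r/18000$. If $\alpha^*>0$, then also
\[
h_r(\cX)\le\frac{3\cdot10^5}{(\alpha^*)^2}\,(1-\alpha^*)^r .
\]
\end{theorem}

Thus swap expansion either stays above an absolute constant or decays at least exponentially. Intermediate rates such as $\exp(-\sqrt r)$ and $1/\mathrm{poly}(r)$ do not occur. Here is a finite version of this statement.

\begin{corollary}\label{cor:self}
Let $r,R\ge1$ be integers and let $4\cdot10^5r^2e^{-R/(2r)}\le\beta\le1$. Let $X$ be a $\lambda$-local spectral expander of dimension at least $4R$, where $\lambda\le10^{-11}\beta/R^{10}$. If $h^1(F_R(X_z))\ge\beta$ for every face $z$ with $|z|<r$, then $h^1(F_rX)\ge1/36000$.
\end{corollary}

A bound $\beta=\exp(-O(\sqrt R))$ can be used with $R=O(r^2)$. An inverse polynomial bound can be used with $R=O(r\log r)$ and inverse polynomial $\lambda$.

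Finally, the gap between ordinary and swap expansion is visible to the agreement test, even in bounded degree. The \emph{V-test} with parameters $\ell<k$ picks a random face of size $2k-\ell$ and two random $k$-subsets $s,s'$ of it with $|s\cap s'|=\ell$. It accepts if $f_s$ and $f_{s'}$ agree on $s\cap s'$.

\begin{theorem}\label{thm:agree}
There is an absolute constant $\beta_0>0$ with the following property. Let $1\le\ell<k$, $d\ge2k$, $m\ge2$ and $0<\lambda\le1/k$. There is an infinite family of bounded-degree $d$-dimensional $\lambda$-local spectral expanders $X$ such that:
\begin{enumerate}
\item $h^1(X_z)\ge\beta_0$ over every group, for every nonempty face $z$ with $\dim X_z\ge2$.
\item $h^1(X)\ge\beta_0$ over $\Sym(m)$. In particular, $X$ has no connected cover of degree $2,\dots,m$.
\item Some functions $f_s:s\to\{\pm1\}$ pass the V-test with probability at least $1/2$, and yet for every $G:X(0)\to\{\pm1\}$,
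\[
\Pr_s[\,f_s\text{ agrees with }G\text{ on at least }0.9k\text{ vertices}\,]\le 75/k .
\]
\end{enumerate}
\end{theorem}

So the covers of $X$ itself are not the only obstruction to soundness, and the swap hypothesis in \cite{DDagr,BM} cannot be replaced by ordinary coboundary expansion.

\subsection{Proof overview}

\paragraph{Hiding a cover.} Start with a complex $Z$ that has a connected double cover, and erase each vertex of a random face with probability $\theta$. The erased vertices act as cone points. A triangle meets one with constant probability, so they make the complex a coboundary expander. A face of size $r$, however, is entirely erased only with probability $\theta^r$. Every other face still remembers a vertex of $Z$, so $F_rX$ inherits the double cover up to an error of $O(\theta^r)$. The same idea, applied to an arbitrary set of vertices, proves Theorem~\ref{thm:upper}.

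\paragraph{Removing the loss.} Let $f$ be a cochain on $F_rX$ with few violated triangles. Call a face $z$ \emph{good} if $f$ is very close to a coboundary on $F_r(X_z)$. Most faces of size $r$ are good, since they are vertices of $F_rX$ and serve as cone points for their links. We want the empty face to be good, and we reach it by removing one vertex at a time.

Suppose that $z\cup\{v\}$ is good for all $v$ in a set $A$ of measure $\alpha$. Comparing the local solutions at adjacent vertices of $A$ gives an ordinary cochain on $A$. Its error is governed by $\lambda$, not by the error of $f$. Hereditary expansion therefore lets us glue the local solutions, even when $\gamma$ is tiny. The glued solution is less accurate than the local ones, and repeating this $r$ times would ruin it. To prevent that, we restore the accuracy after every step, by a local correction argument that uses only spectral expansion. What remains is that the measure of the bad faces can grow by a factor of about $1/(1-\alpha)$ per step. This is the factor in Theorem~\ref{thm:lower}.

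\subsection{Related works}

\paragraph{Agreement testing.} Low acceptance tests on the complete complex were analyzed in \cite{DG,IKW}, and agreement tests on high dimensional expanders were introduced in \cite{DK}. Bounded-degree complexes with sound low acceptance tests were constructed in \cite{DDL,BLM} and used for PCPs in \cite{BMV}. The ensemble in Theorem~\ref{thm:agree} is the cover counterexample of \cite{DDagr,BM}, applied to a cover of an induced subcomplex. The proof also uses the complexes without small covers of Dikstein, Dinur and Lubotzky \cite{DDL}.

\paragraph{Coboundary expansion.} The notion is due to Linial and Meshulam \cite{LM} and to Gromov \cite{Gro}. Its non-abelian form was related to covers by Dinur and Meshulam \cite{DM}. Gluing local solutions by means of a cochain on their overlaps is a technique of Gotlib and Kaufman \cite{GK} and of Dikstein and Dinur \cite{DDcob,DDswap}, and it underlies \eqref{eq:known}. Our correction step is a version of the argument for locally minimal cochains of Kaufman, Kazhdan and Lubotzky \cite{KKL}. What is new here is to glue over a set of small density, to correct after each step, and to match the result by a converse. The complex $Z$ of Section~\ref{sec:hide} is a high dimensional variant of an example of Gundert and Wagner \cite{GW}.

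\subsection{Open questions}

We have not optimized the constants. What is the best constant in Theorem~\ref{thm:lower} as $\alpha r\to0$? Theorem~\ref{thm:main} concerns the worst link, and it would be useful to have a formula for a single complex $F_rX$ in terms of typical links. We also do not know whether cochains of higher degree have a critical density.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and proves two sampling lemmas. Section~\ref{sec:main} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:self} from Theorems~\ref{thm:lower} and~\ref{thm:upper}. Section~\ref{sec:hide} constructs the examples in Theorems~\ref{thm:loss} and~\ref{thm:agree}. Section~\ref{sec:faces}, which depends only on Section~\ref{sec:prelim}, proves Theorems~\ref{thm:lower} and~\ref{thm:upper}.

\section{Preliminaries}\label{sec:prelim}

All complexes are finite and pure, and carry a probability distribution of full support on their top faces. Listing a random top face of a $d$-dimensional complex $X$ in random order gives an exchangeable sequence $(x_1,\dots,x_{d+1})$. Whenever several vertices and sets are sampled together, they are disjoint blocks of this sequence. The link $X_z$ is described by the remaining entries, conditioned on the first $|z|$ entries forming $z$. A skeleton is described by an initial segment.

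The faces complex $F_rX$ is described by cutting the sequence into blocks of size $r$. Thus $F_1X=X$. Our $F_rX$ is denoted $F^{r-1}X$ in \cite{DDswap,DDL}. For every face $z$, the complex $F_r(X_z)$ is a subcomplex of $F_rX$ with its own distribution. If $|z|=r$, it is the link of the vertex $z$.

\subsubsection*{Local spectral expansion}

For random variables $s,t$, let $\corr(s,t)$ be the least $\kappa\geq 0$ such that
\[
|\Cov(\varphi(s),\psi(t))|\le\kappa\,\sd(\varphi(s))\,\sd(\psi(t))
\]
for all real functions $\varphi,\psi$, where $\sd$ is the standard deviation. We call $X$ a \emph{$\lambda$-local spectral expander} if $\corr(x_1,x_2)\le\lambda$ in every link of dimension at least one. This is the usual two-sided condition on the eigenvalues of the links. It passes to links and skeletons.

The next lemma is the known bound for swap walks \cite{DD19,AJT,GLL}. We include its short proof.

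\begin{lemma}\label{lem:swap}
In a $\lambda$-local spectral expander, let $s$ and $t$ be disjoint blocks of lengths $a$ and $b$. Then $\corr(s,t)\le\sqrt{ab}\,\lambda$. Consequently, for every event $B$ that depends only on $s$,
\begin{equation}\label{eq:sample}
\Var\big(\Pr[B\mid t]\big)\le ab\lambda^2\Pr[B].
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(a,b)$ be the largest correlation between blocks of these lengths in any link. Write $s=(x_1,\dots,x_a)$ and $\varphi(s)-\E\varphi=\sum_i\Delta_i$, where $\Delta_i=\E[\varphi\mid x_1,\dots,x_i]-\E[\varphi\mid x_1,\dots,x_{i-1}]$. Condition on $x_1,\dots,x_{i-1}$, work in their link, and apply Cauchy--Schwarz. This gives $|\E[\Delta_i\psi(t)]|\le\rho(1,b)\|\Delta_i\|_2\sd(\psi)$. The $\Delta_i$ are orthogonal, so $\sum_i\|\Delta_i\|_2\le\sqrt a\,\sd(\varphi)$. Hence $\rho(a,b)\le\sqrt a\,\rho(1,b)$, and likewise $\rho(1,b)\le\sqrt b\,\lambda$. For \eqref{eq:sample}, take $\psi(t)=\Pr[B\mid t]$ and note that $\Var(\psi)=\Cov(\mathbf 1_B,\psi)$.
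\end{proof}

A \emph{plurality value} of a function is a value that it takes with the largest probability.

\begin{lemma}\label{lem:plur}
Let $v,w$ be identically distributed, with $\corr(v,w)\le\kappa$.
\begin{enumerate}
\item If $\kappa\le1/2$ and $h_0$ is a plurality value of a function $h$, then $\Pr[h(v)\ne h_0]\le2\Pr[h(v)\ne h(w)]$.
\item If $h$ is defined on a set $A$ and has plurality value $h_0$ there, then
\[
\Pr[v\in A]\cdot\Pr[v\in A,\ h(v)\neq h_0]\le\Pr[v,w\in A,\ h(v)\ne h(w)]+2\kappa .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_i$ be the measures of the level sets of $h$, and let $p$ be the largest of them. Both $v$ and $w$ lie in the $i$-th level set with probability at most $p_i^2+\kappa p_i(1-p_i)$. In the first case this gives $\Pr[h(v)\neq h(w)]\ge(1-\kappa)(1-\sum_i p_i^2)\ge(1-p)/2$. In the second case, let $a=\sum_ip_i$. Then $\Pr[v,w\in A]\ge a^2-\kappa$ and $\Pr[v,w\in A,\ h(v)=h(w)]\le ap+\kappa$. Subtract the second bound from the first.
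\end{proof}

\subsubsection*{Coboundary expansion}

Let $\Gamma$ be a nontrivial group and let $Y$ have dimension at least two. A \emph{cochain} is a function $f$ from the oriented edges of $Y$ to $\Gamma$ with $f(v,u)=f(u,v)^{-1}$. A triangle $uvw$ is \emph{violated} if $f(u,v)f(v,w)f(w,u)\ne1$, and $\err(f)$ is the probability of this event. A \emph{cocycle} is a cochain with $\err(f)=0$. A \emph{coboundary} is a cochain of the form $g(u)g(v)^{-1}$, and $B^1$ is the set of coboundaries. The distance between two cochains is the probability that they differ on a random edge. We define
\[
h^1(Y)=\min_{f\notin B^1}\frac{\err(f)}{\dist(f,B^1)} .
\]
A union bound gives $h^1(Y)\le3$. Replacing $f(u,v)$ by $g(u)^{-1}f(u,v)g(v)$ is called a \emph{change of gauge}. It preserves the violated triangles and the distance to $B^1$.

Theorems~\ref{thm:lower} and~\ref{thm:upper} are proved for each group $\Gamma$ separately. They and their consequences therefore also hold for any family of groups, if $h^1$ is the infimum over the family and Definition~\ref{def:her} is required for each member.

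Cocycles with values in $\Sym(m)$ describe the $m$-sheeted covers of $Y$, and coboundaries describe the trivial ones. So a connected complex has no connected cover of degree $2,\dots,m$ exactly when all these cocycles are coboundaries; see \cite{DM}.

\section{Proof of the Main Theorem}\label{sec:main}

In this section we assume Theorems~\ref{thm:lower} and~\ref{thm:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ be admissible and fix $j$. Choose $\gamma\le 1$ as in the definition of admissibility, for faces of size at most $j+r$. For all large $i$, Theorem~\ref{thm:lower} applies to the link of every face of size at most $j$ in $X_i$. Hence $h_r(\cX)\ge(1-\alpha)^r/18000$. Letting $\alpha$ decrease to $\alpha^*$ proves the lower bound. If no number is admissible, that bound is trivial.

Now let $0<\alpha<\alpha^*$ and put $\beta=10^5\alpha^{-2}(1-\alpha)^r$. We claim that $h_r(\cX)\le3\beta$. This is clear if $\beta\ge1$. Suppose that $\beta<1$ and $h_r(\cX)>\beta$. For every $j$ and all large $i$, Theorem~\ref{thm:upper} then applies to the link of every face of size at most $j$ in $X_i$. It shows that $\alpha$ is admissible, a contradiction. Letting $\alpha$ increase to $\alpha^*$ proves the upper bound.
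\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:self}]
The hypothesis on $\beta$ forces $R\ge2r$. Take $\alpha=1/(2r)$, so that $(1-\alpha)^R\le e^{-R/(2r)}\le10^{-5}\alpha^2\beta$. For $|z|<r$, the link $X_z$ has dimension at least $3R$. By Theorem~\ref{thm:upper} it is $(\alpha,\gamma)$-hereditary with $\gamma=10^{-5}\beta/(4r^2R^3)$. Moreover,
\[
10^{-4}\alpha^3\gamma/r^2=\frac{10^{-9}\beta}{32\,r^7R^3}\ge\lambda .
\]
So Theorem~\ref{thm:lower} applies, and $(1-\alpha)^r\ge1/2$.
\end{proof}

\section{Complexes with a hidden cover}\label{sec:hide}

Both examples come from the following operation.

\begin{definition}
Let $W$ and $Z$ be complexes with $\dim Z\ge\dim W=d$, and let $0<\theta<1$. Sample the sequences $(w_i)$ of $W$ and $(z_i)$ of $Z$ independently. Independently for each $i\le d+1$, let $y_i$ be a special symbol $*$ with probability $\theta$, and let $y_i=z_i$ otherwise. The complex $W\otimes Z^\theta$ is described by the sequence $x_i=(w_i,y_i)$, $1\le i\le d+1$. Its vertices of the form $(w,*)$ are called \emph{blank}.
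\end{definition}

The $x_i$ are distinct because the $w_i$ are. The blank vertices induce a copy of $W$. Conditioning on $x_1,\dots,x_j$ conditions $W$ on $w_1,\dots,w_j$, and conditions $Z$ on those $y_i$ that differ from $*$. Hence every link of $W\otimes Z^\theta$ is obtained by the same operation from the corresponding link of $W$ and a link of $Z$.

The properties of the operation and of the complex $Z$ that we need are in the next two propositions. We prove them in Section~\ref{sec:props}.

\begin{proposition}\label{prop:product}
Let $W$ and $Z$ be $\lambda$-local spectral expanders with $\lambda\le1/2$ and $\dim Z\ge\dim W\ge2$. Then $W\otimes Z^\theta$ is a $\lambda$-local spectral expander. If $h^1(W)\ge\beta$ over a group $\Gamma$, where $0<\beta\le1$, then $h^1(W\otimes Z^\theta)\ge\theta^3\beta/9$ over $\Gamma$.
\end{proposition}

\begin{proposition}\label{prop:Z}
For every $d\ge2$ and $\lambda>0$ there are a $d$-dimensional $\lambda$-local spectral expander $Z$ and a cocycle $\sigma$ on $Z$ with values in $\{\pm1\}$ such that
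\begin{equation}\label{eq:signed}
\big|\E[\sigma(z_1,z_2)\varphi(z_1)\psi(z_2)]\big|\le\lambda\|\varphi\|_2\|\psi\|_2
\end{equation}
for all real functions $\varphi,\psi$ on the vertices.
\end{proposition}

Let $X=W\otimes Z^\theta$ for this $Z$. Conditioning on $w_1,w_2$ in \eqref{eq:signed}, we see that every function $G$ from $X(0)$ to $\{\pm1\}$ satisfies
\begin{equation}\label{eq:far}
\big|\E[\sigma(y_1,y_2)G(x_1)G(x_2)\mid y_1,y_2\neq*]\big|\le\lambda .
\end{equation}

\subsection{The exponential loss}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Put $\alpha=1-\theta$ and $\beta=10^5\alpha^{-2}\theta^r\le4\cdot10^5\theta^r$. We may decrease $\lambda$, so assume $\lambda\le\min\{1/2,\ 10^{-5}\alpha^3\beta/r\}$. Let $W$ be the complete $d$-dimensional complex on enough vertices that it is a $\lambda$-local spectral expander. Let $Z$ be as in Proposition~\ref{prop:Z}, and let $X=W\otimes Z^\theta$.

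A complete complex has $h^1\ge1$ over every group. Indeed, for a vertex $v$, put $g(v)=1$ and $g(u)=f(u,v)$ for $u\ne v$. The coboundary of $g$ differs from $f$ only on edges that form a violated triangle with $v$, and we can average over $v$. The links of $W$ are complete, so Proposition~\ref{prop:product} gives the assertions about the links of $X$.

The set $A$ of non-blank vertices has measure $\alpha$. Put $c((w,y),(w',y'))=\sigma(y,y')$ on the edges inside $A$, and $c=1$ elsewhere. No triangle inside $A$ is violated. By \eqref{eq:far}, $c$ differs from each coboundary on at least a quarter of the edges inside $A$. So $X$ is not $(\alpha,\gamma)$-hereditary for any $\gamma>0$. If $\beta\le1$, then Theorem~\ref{thm:upper} gives $h^1(F_rX)<\beta$. Otherwise $h^1(F_rX)\le3\le3\beta$. In both cases $h^1(F_rX)\le2\cdot10^6\theta^r$.
\end{proof}

\subsection{Bounded degree and the agreement test}

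For Theorem~\ref{thm:agree} we use two published results.

\begin{theorem}[\cite{DDL}]\label{thm:DDL}
There is a constant $C$ such that the following holds for every sufficiently large $R$, all $m,D\geq 2$ and all $\lambda>0$. There is an infinite family of connected $D$-dimensional $\lambda$-local spectral expanders $W$ of bounded degree, with no connected cover of degree $2,\dots,m$, such that $h^1(F_R(W_z))\ge\exp(-C\sqrt R)$ over every group, for every nonempty face $z$ with $\dim W_z\ge3R$.
\end{theorem}

These are the $D$-skeletons of the quotients of the affine building of $Sp(2g,\mathbb Q_p)$ in \cite[Theorem 1.2]{DDL}, with $g$ and $p$ large. Their links are joins of spherical buildings, and the spectral and swap bounds are proved in \cite[Section 6]{DDL}.

\begin{theorem}[\cite{DDcob}, extending \cite{KKL}]\label{thm:l2g}
For every $\beta>0$ there are $\lambda_0,\beta_1>0$ with the following property. Let $Y$ be a $\lambda_0$-local spectral expander of dimension at least three, and suppose that $h^1(Y_v)\ge\beta$ over every group, for every vertex $v$. Then every cochain $f$ on $Y$, over any group, is within distance $\err(f)/\beta_1$ of a cocycle.
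\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:agree}]
Fix an absolute constant $R$ for which Theorem~\ref{thm:DDL} holds and $\exp(-C\sqrt R)\ge4\cdot10^5e^{-R/2}$. Let $\lambda_0,\beta_1$ be given by Theorem~\ref{thm:l2g} for $\beta=1/36000$. Decrease $\lambda$ so that it is at most $\lambda_0$ and at most $10^{-11}\exp(-C\sqrt R)/R^{10}$.

Take the family of Theorem~\ref{thm:DDL} with $D=d+4R$. By Corollary~\ref{cor:self} with $r=1$, the link of every nonempty face of size at most $d-2$ has $h^1\ge1/36000$ over every group. Let $W$ be the $d$-skeleton of a member of the family. Passing to this skeleton changes neither these bounds nor the covers. Every cocycle on $W$ with values in $\Sym(m)$ is a coboundary, so Theorem~\ref{thm:l2g} gives $h^1(W)\ge\beta_1$ over $\Sym(m)$.

Fix one complex $Z$ as in Proposition~\ref{prop:Z}, and let $X=W\otimes Z^{1/2}$. These complexes have bounded degree. By Proposition~\ref{prop:product} they are $\lambda$-local spectral expanders, and they satisfy the first two items with $\beta_0=\min\{1/36000,\beta_1\}/72$.

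We turn to the third item. A cocycle is a coboundary on every face. So for each face $s$ of size $k$ we can choose signs $f_s(x)$ on its non-blank vertices such that
\begin{equation}\label{eq:lift}
f_s((w,y))\,f_s((w',y'))=\sigma(y,y')
\end{equation}
for every two distinct non-blank vertices of $s$. These signs are unique up to a common factor $\pm1$. Choose that factor at random, independently for each $s$, and put $f_s=1$ on the blank vertices. On the non-blank part of $s\cap s'$, the functions $f_s$ and $f_{s'}$ are either equal or opposite. So each test passes with probability at least $1/2$. Fix a choice of factors for which the overall success probability is at least $1/2$.

Given $G$, let
\[
u(s)=\frac1k\sum_{x\in s\text{ non-blank}}f_s(x)G(x).
\]
Expanding the square and using \eqref{eq:lift} and \eqref{eq:far} gives $\E u(s)^2\le1/k+\lambda\le2/k$. By Chebyshev's inequality, $s$ has at least $0.4k$ non-blank vertices except with probability $25/k$. If it does, and $f_s$ agrees with $G$ on at least $0.9k$ vertices, then $u(s)\ge0.2$. This has probability at most $50/k$.
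\end{proof}

\subsection{Proofs of the propositions}\label{sec:props}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Write $X=W\otimes Z^\theta$. Independent erasures do not increase correlation, so $\corr(y_1,y_2)\le\lambda$. The random walk operator of $X$ is the tensor product of the operators of $(w_1,w_2)$ and $(y_1,y_2)$. Hence $\corr(x_1,x_2)\le\lambda$. The same argument applies in every link.

Let $f$ be a cochain on $X$ with $\err(f)=\eps$. Its restriction to the blank copy of $W$ has error at most $\eps/\theta^3$. After a change of gauge, this restriction differs from $1$ on a fraction $\delta\le\eps/(\theta^3\beta)$ of the edges of $W$.

Write $b_i=(w_i,*)$. For each vertex $x$, let $g(x)$ be a plurality value of $f(x_1,b_2)$ given $x_1=x$. We have $f(x_1,b_2)=f(x_1,b_3)$ unless the triangle $x_1b_2b_3$ is violated or $f(b_2,b_3)\ne1$. These events have probability at most $\eps/\theta^2$ and $\delta$. Given $x_1$, the pair $(w_2,w_3)$ is a random edge of $W_{w_1}$. So Lemma~\ref{lem:plur}(1), averaged over $x_1$, gives
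\[
\Pr[f(x_1,b_2)\ne g(x_1)]\le2(\eps/\theta^2+\delta).
\]
The triangle $x_1x_2b_3$ is violated with probability at most $\eps/\theta$. If it is not, then $f(x_1,x_2)=f(x_1,b_3)f(x_2,b_3)^{-1}$. Therefore
\[
\Pr[f(x_1,x_2)\ne g(x_1)g(x_2)^{-1}]\le\frac\eps\theta+\frac{4\eps}{\theta^2}+4\delta\le\frac{9\eps}{\theta^3\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
Give independent uniform signs $\sigma(u,v)=\sigma(v,u)$ to the edges of the complete graph on $N$ vertices. Let $N\to\infty$ with $d$ fixed. All $o(1)$ terms below are uniform. By the Chernoff bound and a union bound, we can fix $\sigma$ with the following property.
\begin{itemize}
\item[(P)] For every set $U$ of at most $d+1$ vertices and every sign pattern on $U$, there are $(1+o(1))2^{-|U|}N$ vertices $v\notin U$ for which $\sigma(v,\cdot)$ has this pattern on $U$.
\end{itemize}
Call a set \emph{balanced} if it contains no violated triangle. Let $Z$ consist of the balanced sets of size at most $d+1$, with the uniform distribution on those of size $d+1$. By construction, $\sigma$ is a cocycle on $Z$.

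On a nonempty balanced set $U$ we can write $\sigma(u,u')=\tau(u)\tau(u')$. A vertex $v$ extends $U$ to a balanced set exactly when $\sigma(v,\cdot)=\pm\tau$ on $U$. By (P), if $|U|\le d$ there are $(1+o(1))2^{1-|U|}N$ such vertices. So $Z$ is pure, and all faces of a given size have the same probability up to a factor $1+o(1)$.

Let $P$ be the transition matrix of a link $Z_z$ of dimension at least one, and let $M$ be its number of vertices. Suppose first that $z\ne\emptyset$. Extend the signs $\tau$ from $z$ to each vertex $v$ of the link, by the rule $\sigma(v,u)=\tau(v)\tau(u)$ for $u\in z$. Two vertices $v,v'$ are adjacent in the link exactly when $\sigma(v,v')=\tau(v)\tau(v')$. By (P), every vertex has $(1+o(1))M/2$ neighbors and every two vertices have $(1+o(1))M/4$ common neighbors. Hence $P^2(v,v')=(1+o(1))/M$ for $v\ne v'$, and $P^2(v,v)=O(1/M)$. The same estimates hold for $z=\emptyset$, where the graph is complete. Thus $\tr P^4=1+o(1)$. The eigenvalues of $P$ are real and one of them is $1$, so all the others are $o(1)$.

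Finally, for $z=\emptyset$ let $Q(v,v')=\sigma(v,v')P(v,v')$, with zero diagonal. This operator is self-adjoint for the vertex measure. Applying (P) to $U=\{v,v'\}$ gives $Q^2(v,v')=o(1/N)$ for $v\neq v'$, and $Q^2(v,v)=O(1/N)$. So $\tr Q^4=o(1)$, which proves \eqref{eq:signed} for large $N$.
\end{proof}

\section{Expansion of the faces complex}\label{sec:faces}

\subsection{From hereditary expansion to swap expansion}

Fix a cochain $f$ on $F_rX$. For a face $z$ of $X$, let $D(z)$ be the distance of $f$ from the coboundaries on $F_r(X_z)$. Let $\eps(z)$ be the probability of a violated triangle in $F_r(X_z)$. Call $z$ \emph{good} if $D(z)\le10^{-3}$, and \emph{bad} otherwise. Theorem~\ref{thm:lower} follows from two lemmas, which we prove afterwards.

\begin{lemma}[Correction]\label{lem:correct}
Let $X$ be a $\lambda$-local spectral expander of dimension at least $3r-1$, with $\lambda\le1/(120r)$. If $D(\emptyset)\le1/10$, then $D(\emptyset)\le9\eps(\emptyset)$.
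\end{lemma}

\begin{lemma}[Gluing]\label{lem:glue}
Let $X$ be an $(\alpha,\gamma)$-hereditary $\lambda$-local spectral expander of dimension at least $3r+1$, with $\gamma\le 1$ and $\lambda\le10^{-4}\alpha^3\gamma/r^2$. If the good vertices have measure at least $\alpha$, then $D(\emptyset)\le1/10$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eps=\err(f)$. If $\eps>(1-\alpha)^r/18000$, the required inequality follows from $D(\emptyset)\le1$. So assume that $\eps\le(1-\alpha)^r/18000$. Let $b_j$ be the probability that a random face of size $j$ is bad.

A face $z$ of size $r$ is a vertex of $F_rX$. Put $g(s)=f(s,z)$. Then $f(s,t)=g(s)g(t)^{-1}$ unless the triangle $zst$ is violated. Hence $\E D(z)\le\eps$, and Markov's inequality gives $b_r\le1000\eps$.

Now let $z$ be a random face of size $j<r$. The mean of $\eps(z)$ is $\eps\le1/18000$, and its variance is at most $3r^2\lambda^2\eps$ by \eqref{eq:sample}. So
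\[
\Pr[\eps(z)>1/9000]\le18000^2\cdot3r^2\lambda^2\eps\le10\eps/r .
\]
Suppose that $\eps(z)\le1/9000$, and that $z\cup\{v\}$ is good for a set of vertices $v$ of measure at least $\alpha$ in $X_z$. Both lemmas apply to $X_z$. The gluing lemma gives $D(z)\le1/10$, and the correction lemma then gives $D(z)\le9\eps(z)\le10^{-3}$. Thus, for a bad face with $\eps(z)\le1/9000$, more than a $1-\alpha$ fraction of the extensions are bad. It follows that
\[
b_j\le\frac{10\eps}r+\frac{b_{j+1}}{1-\alpha}.
\]
Iterating, we get $b_0\le1010\,\eps\,(1-\alpha)^{-r}<1$. There is only one face of size zero, so it is good. Lemma~\ref{lem:correct} now gives $D(\emptyset)\le9\eps$, which is stronger than required.
\end{proof}

\subsubsection*{Local correction}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
Write $\delta=D(\emptyset)$, $\eps=\eps(\emptyset)$ and $\kappa=2r\lambda\le1/60$. Let $stu$ be a random triangle of $F_rX$. By Lemma~\ref{lem:swap}, $\kappa$ bounds the correlation of $s$ with $(t,u)$, and also the correlation of $t$ with $u$ given $s$.

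Choose the gauge so that $\Pr[f(s,t)\ne1]=\delta$. No change of gauge lowers this probability. In particular, for every $s$ the identity is a plurality value of $t\mapsto f(s,t)$. Define
\[
p_s=\Pr[f(s,t)\ne1\mid s],\qquad q_s=\Pr[f(t,u)\ne1\mid s],\qquad e_s=\Pr[stu\text{ is violated}\mid s].
\]
If $stu$ is not violated and $f(t,u)=1$, then $f(s,t)=f(s,u)$. So Lemma~\ref{lem:plur}(1) gives $p_s\le2(q_s+e_s)$. The functions $p_s$ and $\mathbf 1[f(t,u)\neq1]$ take values in $[0,1]$ and have mean $\delta$, so $\E[p_sq_s]\le\delta^2+\kappa\delta$. Consequently,
\[
\omega:=\Pr[f(s,t)\ne1,\ f(s,u)\ne1]\le\E[p_s^2]+\kappa\delta\le2\delta^2+3\kappa\delta+2\eps .
\]
A triangle with exactly one label different from $1$ is violated, so $\eps\ge3(\delta-2\omega)$. Rearranging gives $\delta(1-4\delta-6\kappa)\le13\eps/3$. The factor in parentheses is at least $1/2$, so $\delta\le9\eps$.
\end{proof}

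\subsubsection*{Gluing}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
The letters $u,v,w$ denote vertices of $X$, and $s,t$ denote faces of size $r$. Let $A$ be the set of good vertices, and let $a\ge\alpha$ be its measure. By Lemma~\ref{lem:swap},
\begin{equation}\label{eq:dens}
\Pr[v,w\in A]\le a^2+\lambda,\qquad\Pr[u,v,w\in A]\ge a^3-2\lambda\ge a^3/2 .
\end{equation}
For $v\in A$, choose a function $g_v$ on the vertices of $F_r(X_v)$ that attains $D(v)$. Say that $(s,t)$ is an \emph{error of $v$} if $f(s,t)\ne g_v(s)g_v(t)^{-1}$. Given $v$, this has probability at most $10^{-3}$.

Call an edge $vw$ inside $A$ \emph{typical} if, in $X_{vw}$, the errors of $v$ and the errors of $w$ each have probability at most $2\cdot10^{-3}$. Apply \eqref{eq:sample} in $X_v$, followed by Chebyshev's inequality, and do the same in $X_w$. This gives
\begin{equation}\label{eq:atyp}
\Pr[v,w\in A\text{ and }vw\text{ is not typical}]\le4000r\lambda^2 .
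\end{equation}

For an edge $vw$ inside $A$ and $s\in X_{vw}$, put $\varphi_{vw}(s)=g_v(s)^{-1}g_w(s)$. Let $c(v,w)$ be a plurality value of $\varphi_{vw}$, chosen so that $c(w,v)=c(v,w)^{-1}$. Put $c=1$ on all other edges. If $(s,t)$ is an error of neither $v$ nor $w$, then $\varphi_{vw}(s)=\varphi_{vw}(t)$. By Lemma~\ref{lem:plur}(1) in $X_{vw}$, every typical edge satisfies
\begin{equation}\label{eq:const}
\Pr[\varphi_{vw}(s)\ne c(v,w)\mid v,w]\le0.008 .
\end{equation}

\begin{claim}\label{claim:nerve}
The cochain $c$ violates at most a $\gamma$ fraction of the triangles inside $A$.
\end{claim}

\begin{proof}
Let $vw$ be typical. By \eqref{eq:const} and \eqref{eq:sample} in $X_{vw}$, the vertices $u$ for which
\begin{equation}\label{eq:third}
\Pr[\varphi_{vw}(s)\ne c(v,w)\mid u,v,w]\ge1/3
\end{equation}
have measure at most $r\lambda^2$ in $X_{vw}$. Suppose that a triangle $uvw$ lies inside $A$ and that \eqref{eq:third} fails for each of its three edges. Then some $s\in X_{uvw}$ has $\varphi(s)=c$ on all three edges. Since $\varphi_{uv}(s)\varphi_{vw}(s)\varphi_{wu}(s)=1$, the triangle is not violated. By \eqref{eq:atyp} and \eqref{eq:dens}, the fraction of violated triangles inside $A$ is therefore at most $3\cdot4001\,r\lambda^2/(a^3/2)\le\gamma$.
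\end{proof}

Since $X$ is hereditary, there is a function $h$ with $c(v,w)=h(v)h(w)^{-1}$ on all but a $1/100$ fraction of the edges inside $A$. Put $g'_v(s)=g_v(s)h(v)$. The functions $g'_v$ and $g_v$ have the same coboundary. Also, $g'_v(s)=g'_w(s)$ whenever $\varphi_{vw}(s)=h(v)h(w)^{-1}$. By \eqref{eq:dens}, \eqref{eq:atyp} and \eqref{eq:const},
\begin{equation}\label{eq:agree}
\Pr[v,w\in A,\ g'_v(s)\ne g'_w(s)]\le0.018(a^2+\lambda)+4000r\lambda^2\le0.02a^2 .
\end{equation}

Let $G(s)$ be a plurality value of $v\mapsto g'_v(s)$ on the vertices of $A$ in $X_s$. If there are none, choose $G(s)$ arbitrarily. Put
\[
a_s=\Pr[v\in A\mid s],\qquad m_s=\Pr[v\in A,\ g'_v(s)\ne G(s)\mid s].
\]
Lemma~\ref{lem:plur}(2) in $X_s$, together with \eqref{eq:agree}, gives $\E[a_sm_s]\le0.02a^2+2\lambda$. By \eqref{eq:sample}, $\E|a_s-a|\le\sqrt r\,\lambda$. Hence $a\E m_s\le0.02a^2+3\sqrt r\,\lambda$, and so $\E m_s\le0.021a$.

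Let $B$ be the event that $f(s,t)\ne G(s)G(t)^{-1}$. If $B$ occurs and $v\in A$, then $(s,t)$ is an error of $v$, or $g'_v(s)\ne G(s)$, or $g'_v(t)\ne G(t)$. Using Lemma~\ref{lem:swap} for the first inequality, we obtain
\[
a\Pr[B]-\sqrt{2r}\,\lambda\le\Pr[v\in A,\ B]\le0.001a+0.042a .
\]
Thus $D(\emptyset)\le\Pr[B]\le1/10$.
\end{proof}

\subsection{From swap expansion to hereditary expansion}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\gamma=10^{-5}\alpha^2\beta/r^3$. Let $A$ have measure $a\ge\alpha$, and let $c$ violate at most a $\gamma$ fraction of the triangles inside $A$. We use the convention $c(v,v)=1$.

First we bound the probability $\rho_j$ that a random face of size $j\le r$ misses $A$. Lemma~\ref{lem:swap} gives $\rho_j\le(1-a)\rho_{j-1}+\sqrt r\,\lambda$. Hence
\[
\rho:=\rho_r\le(1-\alpha)^r+\sqrt r\,\lambda/\alpha\le2\cdot10^{-5}\alpha^2\beta .
\]

For each face $s$ of size $r$, choose a vertex $\pi(s)\in s$, taking it in $A$ whenever possible. Define a cochain on $F_rX$ by $f(s,t)=c(\pi(s),\pi(t))$. If $f$ violates a triangle, then one of its three faces misses $A$, or their union contains a triangle inside $A$ that $c$ violates. So
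\[
\err(f)\le3\rho+\binom{3r}3\gamma\le3\rho+5r^3\gamma .
\]
By hypothesis, $f$ is within distance $(3\rho+5r^3\gamma)/\beta$ of the coboundary of some function $G$.

Call an edge $(s,t)$ \emph{clean} if both $s$ and $t$ meet $A$, if $c$ violates no triangle in $(s\cup t)\cap A$, and if $f(s,t)=G(s)G(t)^{-1}$. The probability $\eta$ that a random edge is not clean satisfies
\[
\eta\le2(3\rho+5r^3\gamma)/\beta\le2.2\cdot10^{-4}\alpha^2 .
\]
For $v\in s\cap A$, put $H(s,v)=c(v,\pi(s))G(s)$. If $(s,t)$ is clean, then for all $v\in s\cap A$ and $w\in t\cap A$,
\begin{equation}\label{eq:H}
H(s,v)H(t,w)^{-1}=c(v,\pi(s))\,c(\pi(s),\pi(t))\,c(\pi(t),w)=c(v,w).
\end{equation}

It remains to remove the dependence of $H$ on the face. Sample a vertex $v$, two faces $s',s''$ of size $r-1$, and a face $t$ of size $r$, as disjoint blocks. Suppose that $v\in A$ and that both $(s'\cup\{v\},t)$ and $(s''\cup\{v\},t)$ are clean. Then \eqref{eq:H}, with any $w\in t\cap A$, gives $H(s'\cup\{v\},v)=H(s''\cup\{v\},v)$. So the probability that $v\in A$ and these two values differ is at most $2\eta$. Given $v$, the correlation of $s'$ and $s''$ is at most $r\lambda\le1/2$. Let $h(v)$ be a plurality value of $s'\mapsto H(s'\cup\{v\},v)$. By Lemma~\ref{lem:plur}(1),
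\[
\Pr[v\in A,\ H(s'\cup\{v\},v)\ne h(v)]\le4\eta .
\]

Now take a random edge $(s,t)$ of $F_rX$ and random vertices $v\in s$, $w\in t$. Then $vw$ is a random edge of $X$, and \eqref{eq:H} yields
\[
\Pr[v,w\in A,\ c(v,w)\ne h(v)h(w)^{-1}]\le\eta+4\eta+4\eta=9\eta .
\]
Finally, $\Pr[v,w\in A]\ge a^2-\lambda\ge\alpha^2/2$. The conditional probability is therefore at most $18\eta/\alpha^2<1/100$.
\end{proof}

\end{document}
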